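\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\na}{\mathsf{a}}
\newcommand{\nb}{\mathsf{b}}
\newcommand{\nc}{\mathsf{c}}
\newcommand{\nd}{\mathsf{d}}
\newcommand{\defi}[1]{\textit{#1}}

\title{The number of intervals\\ in the Tamari lattices of types $B$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

This article counts the intervals in the Tamari lattices of types $B$ and $D$, and so completes their enumeration in all the classical types.

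Let us first recall where the question comes from. Chapoton proved in \cite{chap_slc} that the usual Tamari lattice of size $n$ has
\begin{equation*}
  \na_n = \frac{2\,(4n+1)!}{(n+1)!\,(3n+2)!}
\end{equation*}
intervals. The generating series $A$ of these numbers is algebraic, and their growth rate is $256/27$. This result has since been explained by bijections \cite{berbon}, refined \cite{bcp}, and extended to the $m$-Tamari lattices \cite{bmfpr, blm}, the $\nu$-Tamari lattices \cite{fangpr} and the greedy orders \cite{dexter, bmc, bianefang}.

All these extensions stay in type $A$. The Tamari lattice has had analogues in the other Coxeter types for twenty years, by the work of Thomas \cite{thomas} and Reading \cite{reading}, but the problem of counting their intervals seems to have remained open. Some special intervals are understood in all types \cite{kleinau}. For the full set of intervals, we know only of the values in small rank tabulated by Gay and Pilaud \cite{gaypilaud}. In type $B$ these are $3, 18, 132, 1069$, and the last one is prime.

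The answer turns out to be quite different from that in type $A$. The generating series in type $B$ is
\begin{equation*}
  A\,\sqrt{\frac{1+\Phi(2)}{1-\Phi(2)}}\,
  \exp\Big(-\frac{1}{2\pi}\int_0^{\pi}\log\big(1-|\Phi(1+e^{i\theta})|^2\big)\,d\theta\Big),
\end{equation*}
where $\Phi(y)$ is an explicit algebraic series that counts the intervals of type $A$ with a catalytic parameter. There is a similar formula in type $D$. In both types the growth rate is $64(3-2\sqrt2) \approx 10.98$, which exceeds $256/27$, and the numbers of intervals satisfy no linear recurrence with polynomial coefficients. In particular, there is no formula like the one for $\na_n$.

One step of the method has a parallel in Chapoton's study of the dexter order \cite{dexter}. There, the intervals are organised in a free monoid, and the relevant generators are described as smaller intervals together with a choice made among their blocks. Here a generator is an interval of type $A$ together with an arbitrary \emph{subset} of its blocks. The new feature is that only some words in the generators are intervals, namely those which give a nonnegative walk when folded in the middle.

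\smallskip

The article is organised as follows. Section 1 defines the lattices and describes their intervals by red and blue objects. Section 2 introduces the monoid and counts its generators.

Sections 3 and 4 contain the first two main results, Theorems \ref{thB} and \ref{thD}, which give the generating series in types $B$ and $D$.

Section 5 contains the third one, Theorem \ref{thN}. It gives the asymptotics, and states that both series are differentially algebraic but not D-finite.

Section 6 applies the same tools to the Cambrian lattices of type $A$ with one sink, and to the cyclic and affine Tamari lattices. Section 7 is an appendix on two classical facts about series.

\section{The lattices and their intervals}

For a Dynkin quiver $Q$, let $\tors Q$ be the set of torsion classes of complex representations of $Q$, ordered by inclusion. By \cite{ingallsthomas}, this is the Cambrian lattice attached to the orientation $Q$. Reversing all the arrows gives the dual lattice, which has the same number of intervals.

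The Tamari lattice of size $n$ is obtained from the linear quiver with $n-1$ vertices. For $p,q \geq 1$, let $Q_{p,q}$ be the quiver
\begin{equation*}
  1 \to 2 \to \dots \to p-1 \to \ast \leftarrow (q-1)' \leftarrow \dots \leftarrow 2' \leftarrow 1'.
\end{equation*}
The \defi{Tamari lattice of type $B_n$}, which is also that of type $C_n$, is the sublattice of $\tors Q_{n,n}$ fixed by the exchange of the two arms \cite{reading, thomas}. Let $\nb_n$ be its number of intervals, with $\nb_0=1$.

For $n \geq 2$, the \defi{Tamari lattice of type $D_n$} is the Cambrian lattice of the linearly oriented quiver of type $D_n$. This quiver has one arm $1 \to \dots \to n-2$, followed by two arrows from $n-2$ to two sinks $+$ and $-$. Let $\nd_n$ be the number of intervals in this lattice, with $\nd_1=1$.

Set $N=n$ in type $B_n$ and $N=n-1$ in type $D_n$. Every arm then has $N-1$ vertices.

\subsection{Pairs of semibricks}

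A \defi{semibrick} is a set of modules with endomorphism ring $\CC$ and no nonzero morphism between two distinct ones. Over a representation-finite algebra, every torsion class is generated by a unique semibrick, and so is every torsion-free class \cite{asai}.

\begin{lemma}
  \label{semibricks}
  Over a representation-finite algebra, the intervals of torsion classes are in bijection with the pairs $(\mathcal R,\mathcal B)$ of semibricks such that $\Hom(\mathcal R,\mathcal B)=0$.
\end{lemma}
\begin{proof}
  Let $\mathcal R$ generate the torsion class $\mathcal T$, and let $\mathcal B$ generate the torsion-free class $\mathcal U^{\perp}$ of another torsion class $\mathcal U$. One has $\mathcal T \subseteq \mathcal U$ if and only if $\Hom(\mathcal T,\mathcal U^\perp)=0$. This can be tested on the generators, because a left orthogonal is a torsion class and a right orthogonal is a torsion-free class.
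\end{proof}

The elements of $\mathcal R$ will be called \defi{red} and those of $\mathcal B$ \defi{blue}. This encoding is the canonical complex of Albertin and Pilaud \cite{albertin}, written in the language of modules. It commutes with the symmetries of the quiver, so the intervals of type $B$ correspond to the pairs in which both semibricks are symmetric.

\subsection{Objects and arrows}

Let us call \defi{object} an indecomposable representation in type $D$, and an orbit of indecomposable representations under the exchange of the arms in type $B$. There are two kinds of objects.

The \defi{arc} $[a,b)$, for $1 \leq a<b \leq N$, is supported on the vertices $a,\dots,b-1$ of an arm. It \defi{covers} the integers $i$ such that $a \leq i<b$.

A \defi{long object} $(a,a')$ has two \defi{feet} $1 \leq a \leq a' \leq N$. In type $B$, it is supported on $\ast$, on the vertices $i \geq a$ of one arm and on the vertices $i \geq a'$ of the other. In type $D$, it is given by a graded space $E_+ \oplus E_-$, placed at the sinks, and an increasing family of subspaces along the arm, as follows.
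\begin{itemize}
\item For $a<a'$ there is one object, called a \defi{pair}. Here $E_+=E_-=\CC$. The subspace at $i$ is zero for $i<a$, the diagonal for $a \leq i<a'$, and the whole plane for $i \geq a'$.
\item For $a=a'$ there are two objects $a^+$ and $a^-$, called \defi{singles}. The graded space is a line of the given sign. The subspace at $i$ is zero for $i<a$ and the whole line for $i \geq a$.
\end{itemize}
Together with the arcs, this gives the $N(N+1)$ indecomposables of type $D_{N+1}$.

Let us write $X \to Y$, and speak of an \defi{arrow}, when there is a nonzero morphism from $X$ to $Y$. In type $B$, this means from some member of $X$ to some member of $Y$.

\begin{lemma}
  \label{arrows}
  In both types, the arrows are as follows.
  \begin{enumerate}
  \item One has $[a,b) \to [c,d)$ if and only if $c \leq a<d \leq b$.
  \item There is no arrow from an arc to a long object.
  \item A long object has an arrow to an arc if and only if the arc covers one of its feet.
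  \item One has $(a,a') \to (c,c')$ if and only if $c \leq a$ and $c' \leq a'$, except that there is no arrow between singles of opposite signs.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The quotients of an arc are its initial segments and its submodules are its final segments, which gives (1). The socle of a long object is supported on the sinks, which gives (2). A morphism to an arc only depends on the restriction to the arm. The restriction of $(a,a')$ to the arms is the sum of one arc $[i,N)$ for each foot $i<N$, so (3) follows from (1).

  In $Q_{p,q}$, a nonzero morphism between two indecomposables containing $\ast$ is nonzero at $\ast$, hence injective. It therefore exists exactly when the supports are nested. This gives (4) in type $B$, because the crossed inequalities $c' \leq a$ and $c \leq a'$ imply the stated ones. It also shows that every orbit is a semibrick.

  In type $D$, a morphism between long objects is a graded linear map that respects the subspaces. If $c>a$, it kills the subspace at $a$, which generates the source as a graded space. If $c'>a'$, its image lies in the subspace of the target at $a'$, which contains no graded line. In both cases it is zero. Otherwise the identity, the inclusion or the projection is a nonzero morphism, unless the objects are singles of opposite signs.
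\end{proof}

An interval is therefore a set of red and blue objects, with no arrow between distinct objects of the same colour and no arrow from a red object to a blue one.

\section{A monoid on marked diagrams}

\subsection{Diagrams and their blocks}

A \defi{diagram} of size $N \geq 0$ is a set of red and blue arcs on the points $1,\dots,N$ that satisfies the same conditions on arrows. By Lemma \ref{semibricks}, the diagrams are the intervals of the usual Tamari lattices.

A point is \defi{free} if no blue arc covers it. The free points are the right ends of the blocks formed by the blue arcs. Let $\Phi(y)$ be the generating series of nonempty diagrams, where $t$ counts the points and $y$ the free points. Then $A=1+\Phi(1)$.

The next statement is known from \cite{chap_slc, bmfpr}. A proof in the present language is included for convenience.

\begin{proposition}
  \label{typeA}
  One has
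  \begin{equation}
    \label{catalytic}
    \Phi = t y\,(1+\Phi)\,\frac{y(1+\Phi)-A}{y-1}.
  \end{equation}
  Let $z$, $s$ and $U$ be the series in $t$ without constant term such that
  \begin{equation*}
    t=z(1-z)^3, \qquad s=\frac{z}{1-z}, \qquad U=z(1-z)\,y\,(1+U)^2.
  \end{equation*}
  Then $\Phi(y)=U(1-s-sU)$ and $A=(1-2z)/(1-z)^3$.
\end{proposition}
\begin{proof}
  Consider first the diagrams of size $N \geq 1$ with no red arc of the form $[a,N)$. They are obtained from a diagram of size $N-1$, with $j$ free points say, by adding the point $N$ and possibly one blue arc $[c,N)$. The only condition is that $c$ is free. The $j+1$ choices give $1,\dots,j+1$ free points. These diagrams are therefore counted by
  \begin{equation*}
    I(y)=ty\,\frac{y(1+\Phi)-A}{y-1}.
  \end{equation*}
  If there is a red arc $[a,N)$, then no other arc covers $a$. Removing it leaves an arbitrary diagram on $1,\dots,a$, followed by a diagram of the first kind. Hence $\Phi=(1+\Phi)I$, which is \eqref{catalytic}.

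  This equation determines $\Phi$. For the proposed solution, one has $1+\Phi=(1+U)(1-sU)$ and
  \begin{equation*}
    t=\frac{s}{(1+s)^4}, \qquad y=\frac{(1+s)^2U}{s(1+U)^2}.
  \end{equation*}
  At $y=1$ one gets $U=s$ and $A=(1-s)(1+s)^2$. Then
  \begin{equation*}
    y-1=\frac{(U-s)(1-sU)}{s(1+U)^2}, \qquad
    y(1+\Phi)-A=\frac{(1+s)^2(U-s)(1-s-sU)}{s(1+U)},
  \end{equation*}
  and \eqref{catalytic} follows.
\end{proof}

The series starts with
\begin{equation*}
  \Phi = yt+(2y^2+y)t^2+(5y^3+5y^2+3y)t^3+(14y^4+21y^3+20y^2+13y)t^4+\cdots
\end{equation*}

\subsection{Marked diagrams}

A \defi{marked diagram} is a diagram together with two sets of points. The \defi{red feet} must be covered by no arc, and the \defi{blue feet} must be free. A point may be a foot of both colours.

By parts (1) to (3) of Lemma \ref{arrows}, these are exactly the conditions that involve arcs. An interval of type $B$ or $D$ is therefore a marked diagram, together with a choice of red and blue long objects that have the prescribed sets of feet and satisfy the conditions on arrows among themselves.

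Marked diagrams can be concatenated, by placing their points side by side. Let $\mathbb M$ be the monoid of those that are empty or whose last point is a red foot.

\begin{proposition}
  \label{free}
  The monoid $\mathbb M$ is free. Its generators are in bijection with the nonempty diagrams endowed with a subset of their free points. Every marked diagram is uniquely the product of an element of $\mathbb M$ and a marked diagram with no red foot.
\end{proposition}
\begin{proof}
  No arc covers a red foot, so one can cut just after each of them. There is no condition between different factors. The generators are thus the marked diagrams whose only red foot is the last point. The last point of a diagram is never covered, so the diagram is arbitrary, and its blue feet are any subset of the free points.
\end{proof}

For a series $P$ in $\QQ[x,x^{-1}][[t]]$, let $P_j$ be the coefficient of $x^j$, and let $\bar P(x)=P(1/x)$. If $x$ counts the blue feet, the generating series of the generators is
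\begin{equation*}
  f(x)=\Phi(1+x).
\end{equation*}
Note that $f_0=A-1$ and $f(-1)=0$. Let us set $F=f(1)=\Phi(2)$.

\subsection{Folding}

Consider a marked diagram with red feet $r_1<\dots<r_m$ and blue feet $c_1<\dots<c_\ell$. Proposition \ref{free} cuts it into $m+1$ \defi{pieces}. Each of the first $m$ pieces is counted by $f$, and the last one by $1+f$. Let $k_i$ be the number of blue feet in the piece $i$. For $0 \leq i \leq (m+1)/2$, define
\begin{equation*}
  p_i=k_1+\dots+k_i, \qquad q_i=k_{m+2-i}+\dots+k_{m+1}, \qquad h_i=q_i-p_i.
\end{equation*}
The \defi{heights} $h_i$ form a walk starting at $0$, in which every step uses one piece from each end of the word.

\begin{lemma}
  \label{heights}
  Let $1 \leq i \leq (m+1)/2$. There exists $1 \leq j \leq (\ell+1)/2$ with $c_j \leq r_i$ and $c_{\ell+1-j} \leq r_{m+1-i}$ if and only if $h_i<0$.
\end{lemma}
\begin{proof}
  Exactly $p_i$ blue feet are at most $r_i$, and exactly $q_i$ are greater than $r_{m+1-i}$. The two inequalities therefore mean that $q_i<j \leq p_i$, which forces $h_i<0$. Conversely, if $h_i<0$, one can take $j=q_i+1$, because $2q_i+1 \leq p_i+q_i \leq \ell$.
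\end{proof}

\section{Counting the intervals in type $B$}

Let us introduce the series
\begin{equation}
  \label{defG}
  \Lambda=-\log(1-f\bar f), \qquad L=\Lambda_0, \qquad G=A\exp(L/2).
\end{equation}
For small real $t$, the constant term $L$ is the mean of $-\log(1-|f|^2)$ on the unit circle.

\begin{theorem}
  \label{thB}
  The generating series $B=\sum_{n \geq 0}\nb_nt^n$ of intervals in the Tamari lattices of type $B$ is
  \begin{equation*}
    B=G\,\sqrt{\frac{1+F}{1-F}}.
  \end{equation*}
\end{theorem}

The proof uses the series $W(x)$ that counts the walks starting at $0$ and staying nonnegative, with steps counted by $f\bar f$, according to their final height. By Lemma \ref{wiener},
\begin{equation*}
  W=\exp\Big(\sum_{j \geq 0}\Lambda_jx^j\Big).
\end{equation*}
Since $\Lambda_j=\Lambda_{-j}$, one has $2\log W(\pm1)=L+\Lambda(\pm1)$. Writing $E=\exp(L/2)$, one gets
\begin{equation}
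  \label{valuesW}
  W_0=E^2, \qquad W(1)=\frac{E}{\sqrt{1-F^2}}, \qquad W(-1)=E.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thB}]
  By Lemma \ref{arrows}, two long objects of type $B$ have no arrow between them exactly when they are strictly nested, as in $a<c \leq c'<a'$. The long objects of an interval are therefore determined by the feet. They are the $(r_i,r_{m+1-i})$ in red and the $(c_j,c_{\ell+1-j})$ in blue. By Lemma \ref{heights}, the intervals of type $B_n$ are the marked diagrams of size $n$ whose heights are all nonnegative.

  Those with $m=0$ are counted by $1+F$. Assume that $m \geq 1$, so that the walk has at least one step. If the last piece is not empty, the pieces used by the walk are counted by $W-1$. If it is empty, then $k_1=0$ and the rest of the walk is arbitrary, which gives $f_0W$. The sum of the two cases is
  \begin{equation}
    \label{outer}
    AW-1.
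  \end{equation}
  When $m$ is odd, the walk uses all the pieces. When $m$ is even, the middle piece remains, and it is an arbitrary generator. Hence
  \begin{equation*}
    B=(1+F)+\big(AW(1)-1\big)(1+F)=A(1+F)W(1),
  \end{equation*}
  and one concludes by \eqref{valuesW}.
\end{proof}

Expanding these series gives
\begin{align*}
  F&=2t+10t^2+66t^3+498t^4+4064t^5+\cdots\\
  L&=2t^2+16t^3+123t^4+970t^5+\cdots\\
  G&=1+t+4t^2+22t^3+141t^4+991t^5+\cdots\\
  B&=1+3t+18t^2+132t^3+1069t^4+9191t^5+\cdots
\end{align*}

\section{Counting the intervals in type $D$}

One more constant term is needed. As $f$ is divisible by $1+x$, one can define
\begin{equation*}
  M=\Big(\frac{\Lambda}{(1+x)(1+1/x)}\Big)_0=t^2+6t^3+40t^4+290t^5+\cdots
\end{equation*}

\begin{theorem}
  \label{thD}
  The generating series $D=\sum_{n \geq 1}\nd_nt^n$ of intervals in the Tamari lattices of type $D$ is
  \begin{equation*}
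    D=t(A-1)(3B-2G^2)+G\,\Big(\frac{3}{2\sqrt{1-F^2}}+\frac12-tA-M\Big)-2.
  \end{equation*}
\end{theorem}

This gives $\nd_n=9,\,70,\,578,\,5015$ for $n=2,3,4,5$.

The feet no longer determine the long objects. The proof first counts the intervals over a given marked diagram, and then sums over the marked diagrams.

\subsection{The middle of the word}

By Lemma \ref{arrows}, the long objects of one colour consist of strictly nested pairs and of at most one single of each sign. The singles lie strictly inside all the pairs.

For the red colour, let $i$ be the number of pairs and $e \in \{0,1,2\}$ the number of remaining feet, so that $m=2i+e$. If $e=1$, the foot $a$ carries $a^+$, or $a^-$, or both. If $e=2$, the feet $a<a'$ carry singles of opposite signs, in one of two ways. Let $h=h_i$, and let $\kappa=k_{i+1}+\dots+k_{i+e+1}$ be the number of blue feet in the $e+1$ middle pieces.

For the blue colour with $\ell>0$, call \defi{core} the middle foot if $\ell$ is odd, and the two middle feet if $\ell$ is even. The other feet must form nested pairs, and there are three choices on the core. A core $\{c\}$ carries $c^+$, or $c^-$, or both. A core $\{c,c'\}$ carries the pair $(c,c')$, or is \defi{split} into two singles of opposite signs, in one of two ways.

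When $e>0$, let $g$ be the number of blue feet greater than $r_{i+e}$ minus the number of the other blue feet. This is $h+k_{i+2}-k_{i+1}$ if $e=1$, and $h+k_{i+3}-k_{i+2}-k_{i+1}$ if $e=2$.

\begin{lemma}
  \label{multiplicity}
  Fix a marked diagram and a decomposition $m=2i+e$. There is no corresponding interval unless $h_1,\dots,h_i \geq 0$. In that case the number of intervals is $3$ if $e=0$, and otherwise is given by
  \begin{equation*}
    \begin{array}{l|cccc}
      & g \geq 1 & g=0 & g=-1 & g \leq -2\\ \hline
      e=1 & 9 & 5 & 2 & 0\\
      e=2,\ k_{i+2}>0 & 6 & 4 & 2 & 0\\
      e=2,\ k_{i+2}=0 & 6 & 2 & 0 & 0
    \end{array}
  \end{equation*}
  with one correction: when $e \leq 1$ and $h=\kappa=0$, the number is lowered by $2$.
\end{lemma}
\begin{proof}
  Consider first the arrows from the red pairs. If the blue core is not split, Lemma \ref{heights} says that there is no such arrow exactly when $h_1,\dots,h_i \geq 0$. An arrow from a red pair to $(c,c')$ implies an arrow to $c^{\pm}$. So a split core requires the same inequalities, and moreover $p_i<\ell/2$. As $\ell=2p_i+h+\kappa$, this means $h+\kappa>0$. When $i=0$, this last condition just says that there is a core.

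  Hence the red pairs allow three blue choices if $h+\kappa>0$, and only the choice without singles if $h=\kappa=0$. This settles the case $e=0$.

  Consider now the arrows from the red singles. If $g \geq 1$, the whole core is greater than $r_{i+e}$, so there is no such arrow. If $g \leq -3$, a blue pair outside the core has both feet at most $r_{i+e}$, so there is always one. If $g=-2$, both feet of the core are at most $r_{i+e}$. They carry a pair or singles of both signs, and again there is always an arrow.

  Assume that $g \in \{0,-1\}$. No blue pair receives an arrow from a red single. The only blue single that can receive one sits at the first foot $c$ of the core, which is the last blue foot not greater than $r_{i+e}$.

  If $e=1$, the singles at $c$ avoid the arrows exactly when $a$ and $c$ carry one single each, with opposite signs. This gives $2$ intervals for $g=-1$. For $g=0$, it gives $2$ intervals with a split core, provided that $h+\kappa>0$, in addition to $3$ intervals without blue singles.

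  If $e=2$, they avoid the arrows exactly when $c$ carries only the sign of $a$ and $c>a$. This inequality means that $k_{i+2}>0$, and then there are $2$ such intervals. For $g=0$, there are also $2$ intervals without blue singles.
\end{proof}

\subsection{Summation}

Let $Y=Wf\bar f$ and $Z=Wf\bar f^2$, and write $P_+=\sum_{j \geq 0}P_j$. Let us sum the numbers of Lemma \ref{multiplicity} over a walk counted by $W$ and $e+1$ nonempty middle pieces. For $e=0,1,2$, this gives
\begin{align*}
  \Sigma_0&=3FW(1)-2f_0W_0,\\
  \Sigma_1&=9Y_+-4Y_0+2Y_{-1}-2f_0^2W_0,\\
  \Sigma_2&=6Z_+-2Z_0+2Z_{-1}-2f_0(Y_0+Y_{-1}).
\end{align*}

By \eqref{outer}, the outer pieces are counted by $AW-1$ when $i \geq 1$. Adding the case where $i=0$ and the last piece is not empty gives $AW$. When $i=0$ and the last piece is empty, Lemma \ref{multiplicity} gives the contributions $1$, $3f_0+2f_1$ and $2f_0^2+2f_0f_1$ for $e=0,1,2$. Their sum is $A(1+2f_0+2f_1)$. Setting $y=1$ in \eqref{catalytic} gives $f_0=tA(A+f_1)$, so this sum equals $2f_0/t-A$. Therefore
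\begin{equation}
  \label{sumD}
  D/t=A(\Sigma_0+\Sigma_1+\Sigma_2)+2f_0/t-A.
\end{equation}

By Lemma \ref{wiener}, one has $Y=W-V$, where $V=\exp(-\sum_{j \geq 1}\Lambda_jx^{-j})$. In particular
\begin{equation}
  \label{valuesY}
  Y_+=W(1)-1, \qquad Y_0=E^2-1, \qquad Y_{-1}=-V_{-1}, \qquad V(-1)=E.
\end{equation}
Expanding $x/(1+x)^2$ in powers of $x$ shows that $M=\sum_{j \geq 1}(-1)^{j-1}j\Lambda_j$. Hence the derivative of $V$ with respect to $x$ at $-1$ is $EM$.

\begin{lemma}
  \label{valuesZ}
  One has
  \begin{align*}
    Z_+&=\Big(\frac A2-2+\frac1{4t}\Big)\big(W(1)-E\big)+\Big(\frac A2-1\Big)FW(1)+(E-1)(A-2)+\frac{EM}{2t},\\
    Z_0&=-(A+1)E^2+AE-(A-2)+\frac{EM}{t},\\
    Z_{-1}&=(E-1)\Big(\frac1t-A\Big)-\frac{EM}{t}+(A-2)Y_{-1}.
  \end{align*}
\end{lemma}
\begin{proof}
  The catalytic equation removes the square of $\bar f$. Indeed \eqref{catalytic} at $y=1+1/x$ reads $\bar f^2=\alpha\bar f+\beta$, with
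  \begin{equation*}
    \alpha=A-2+\frac{1/t-A}{1+x}-\frac{1}{t(1+x)^2}, \qquad \beta=\frac{Ax}{1+x}-1.
  \end{equation*}
  Hence $Z=\alpha W+\beta Wf-\alpha V$.

  The coefficient of each power of $t$ in $\alpha V$ is a rational function of $x$, with poles only at $0$ and $-1$. The value of $\alpha V$ at infinity plus its polar part at $-1$ is
  \begin{equation*}
    R=E\alpha+(1-E)(A-2)-\frac{EM}{t(1+x)}.
  \end{equation*}
  So its polar part at $0$ is $\alpha V-R$. As $\alpha W+\beta Wf$ is regular at $0$, one obtains
  \begin{equation*}
    \sum_{j \geq 0}Z_jx^j=\alpha W+\beta Wf-R, \qquad \sum_{j<0}Z_jx^j=R-\alpha V.
  \end{equation*}
  It remains to evaluate the first identity at $x=1$ and $x=0$, and to take the coefficient of $1/x$ at infinity in the second one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}]
  Insert \eqref{valuesY} and Lemma \ref{valuesZ} in the three sums. The terms in $Y_{-1}$ cancel, and one finds
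  \begin{equation*}
    \Sigma_0+\Sigma_1+\Sigma_2=\Big(3f_0(1+F)+\frac3{2t}\Big)W(1)+\Big(\frac1{2t}-A-\frac Mt\Big)E-2f_0AE^2+1-\frac2t.
  \end{equation*}
  The statement then follows from \eqref{sumD}, using \eqref{valuesW}, $G=AE$ and $B=A(1+F)W(1)$.
\end{proof}

\section{Asymptotics and nature of the series}

A series is \defi{D-finite} if it satisfies a linear differential equation over $\CC(t)$. This holds exactly when its coefficients satisfy a linear recurrence with polynomial coefficients. It is \defi{differentially algebraic} if it satisfies a polynomial differential equation.

\begin{theorem}
  \label{thN}
  There is a constant $C>0$ such that
  \begin{equation*}
    \nb_n \sim C\,\big(64(3-2\sqrt2)\big)^n\,n^{-3/2}
    \qquad\text{and}\qquad
    \nd_n \sim \frac{15+18\sqrt2}{64}\,\nb_n.
  \end{equation*}
  The series $B$ and $D$ are differentially algebraic, and neither is D-finite.
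\end{theorem}

\subsection{A logarithmic singularity}

Let $\lambda=z(1-z)=t/(1-z)^2$. The series $z$, $s$, $\lambda$ and $A$ have nonnegative coefficients and converge for $|t|<27/256$. One has
\begin{equation}
  \label{root}
  U=\frac{1-u}{1+u}, \qquad\text{where } u=\sqrt{1-4\lambda y}.
\end{equation}
The value $\lambda=1/8$ is reached for $z=(2-\sqrt2)/4$ and $s=3-2\sqrt2$, at the point
\begin{equation*}
  t=\rho=\frac{3+2\sqrt2}{64}<\frac{27}{256}.
\end{equation*}
So $\Phi$ converges for $|t| \leq \rho$ and $|y| \leq 2$. On this domain,
\begin{equation}
  \label{small}
  |\Phi| \leq F(\rho)=4\sqrt2-5<1.
\end{equation}
Using \eqref{root}, let us write $\Phi=\varphi(t,u)$. The function $\varphi$ is analytic near $(\rho,0)$. It satisfies $\varphi(t,0)=1-2s$ and $\partial_u\varphi(t,0)=-2(1-3s)$, which does not vanish at $\rho$.

\begin{lemma}
  \label{logsing}
  When $t$ increases to $\rho$, the second derivative $L''(t)$ tends to infinity and is $O(|\log(\rho-t)|)$.
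\end{lemma}
\begin{proof}
  Let $x=e^{i\theta}$ with $|\theta| \leq \pi$, and $y=1+x$. Let $v$ be the complex conjugate of $u$. For $t$ close to $\rho$, the quantity $\delta=|u|^2$ is of the same order as $(\rho-t)+|\theta|$.

  The series $L-\sum_jf_j^2$ has nonnegative coefficients, and so does every $f_j$. Hence
  \begin{equation*}
    L''(t) \geq 2\sum_jf_j'(t)^2=\frac1\pi\int_{-\pi}^{\pi}|\partial_tf|^2\,d\theta.
  \end{equation*}
  As $\partial_tu=-2\lambda'y/u$, the integrand is of order $1/\delta$ near $\theta=0$. So $L''$ tends to infinity.

  For the upper bound, write $\Lambda=H(t,u,v)$, where $H=-\log(1-\varphi(t,u)\varphi(t,v))$, and let
  \begin{equation*}
    \Lambda^\circ=H(t,u,0)+H(t,0,v)-H(t,0,0).
  \end{equation*}
  By \eqref{small}, the function $H(t,u,0)=-\log(1-(1-2s)f(x))$ is analytic for $|x| \leq 1$. Its mean on the circle is its value at $x=0$, which is analytic at $t=\rho$. The same therefore holds for the mean of $\Lambda^\circ$.

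  Away from $\theta=0$, the difference $\Lambda-\Lambda^\circ$ has bounded derivatives in $t$. Near $\theta=0$, it has the form $uvH_1(t,u,v)$, with $H_1$ analytic near $(\rho,0,0)$. The $j$-th derivatives of $u$ and $v$ in $t$ are $O(\delta^{1/2-j})$. So the second derivative of $\Lambda-\Lambda^\circ$ is $O(1/\delta)$, and integration in $\theta$ gives the bound.
\end{proof}

\subsection{Proof of the asymptotic formulas}

Let $\mathcal A$ be the space of series whose $n$-th coefficient is $O(\rho^{-n}n^{-7/4})$. This is a Banach algebra, and it contains $A$.

The series $L$ has nonnegative coefficients. Lemma \ref{logsing} at $t=\rho(1-1/n)$ shows that its $n$-th coefficient is $O(\rho^{-n}n^{-2}\log n)$. So $L$ and $G$ belong to $\mathcal A$. The quotient $\Lambda/(2+x+1/x)$ has nonnegative coefficients, because $\Phi/y$ does. Hence $0 \leq M \leq L/2$ coefficientwise, and $M$ belongs to $\mathcal A$ too.

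Consider now the series $\psi(F)$, where $\psi$ is one of
\begin{equation*}
  \psi_1(w)=\sqrt{\frac{1+w}{1-w}}, \qquad \psi_2(w)=\frac{1}{\sqrt{1-w^2}}.
\end{equation*}
These series are algebraic. As $\lambda=t+2t^2+\cdots$, one has $|\lambda|<1/8$ on the closed disc of radius $\rho$, except at $\rho$. By \eqref{small}, their only singularity on this disc is therefore $\rho$, and it is a square root. Singularity analysis \cite[Chap.~VI]{flajolet} gives
\begin{equation*}
  [t^n]\,\psi(F) \sim C_0\,\psi'(F(\rho))\,\rho^{-n}n^{-3/2},
\end{equation*}
with the same $C_0>0$ for both.

Multiplying such a series by some $P \in \mathcal A$ multiplies this equivalent by $P(\rho)$, as one sees by cutting the convolution at $n/2$. Since $B=G\psi_1(F)$ and $G(\rho)>0$, this proves the formula for $\nb_n$.

By Theorem \ref{thD}, the series $D$ is $3t(A-1)G\psi_1(F)+\frac32G\psi_2(F)$ plus an element of $\mathcal A$. Moreover $\psi_2'(w)/\psi_1'(w)=w/(1+w)$. So $\nd_n/\nb_n$ tends to
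\begin{equation*}
  3\rho\,(A(\rho)-1)+\frac32\,\frac{F(\rho)}{1+F(\rho)}
  =\frac{3(14\sqrt2-19)}{64}+\frac{3(3-\sqrt2)}{8}=\frac{15+18\sqrt2}{64}.
\end{equation*}

\subsection{Proof of the differential statements}

The series $t\,\partial_t\Lambda$ is algebraic in $t$ and $x$, and its coefficient of $t^n$ only involves powers $x^j$ with $|j| \leq n$. Replacing $t$ by $tx$ gives an algebraic power series whose diagonal is $tL'$. The diagonal of a D-finite series is D-finite \cite{lipshitz}, so $L$ is D-finite. The same argument applies to $M$.

It follows that $G'/G=A'/A+L'/2$ is D-finite. So $G$ is differentially algebraic, and then so are $B$ and $D$.

An unbounded algebraic function grows like a power, by its Puiseux expansion. Lemma \ref{logsing} thus shows that $L''$ is not algebraic. Hence $G'/G$ is not algebraic.

By Lemma \ref{picard}, the series $G$ therefore satisfies no equation $G^2+PG+Q=0$ with $P$ and $Q$ D-finite and $Q \neq 0$. If $B$ were D-finite, Theorem \ref{thB} would give such an equation, with $P=0$ and $Q=-B^2(1-F)/(1+F)$. If $D$ were D-finite, Theorem \ref{thD} would give one after division by the algebraic series $2t(A-1)$. This completes the proof of Theorem \ref{thN}.

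\section{Miscellany}

\subsection{Type $A$ with one sink}

Let $\na_{p,q}$ be the number of intervals in the Cambrian lattice $\tors Q_{p,q}$, and set $\na_{p,0}=\na_{0,p}=\na_p$. Let $\tilde f$ and $\tilde A$ be the series $f$ and $A$ with $t$ replaced by a second variable $\tilde t$.

\begin{proposition}
  One has
  \begin{equation*}
    \sum_{p,q \geq 0}\na_{p,q}\,t^p\tilde t^{\,q}=A\tilde A\,\exp\Big(-\big(\log(1-\tilde f\bar f)\big)_0\Big).
  \end{equation*}
  In particular, $G^2=\sum_{p,q}\na_{p,q}\,t^{p+q}$.
\end{proposition}
\begin{proof}
  An interval gives one marked diagram on each arm, with the same numbers $m$ and $\ell$ of red and blue feet. The feet of each colour are matched in reverse order. As in Lemma \ref{heights}, there is no arrow from red to blue exactly when the walk with steps $\tilde k_{m+2-i}-k_i$, for $1 \leq i \leq m+1$, stays nonnegative. This walk ends at $0$.

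  Let $X$ count the nonnegative walks from $0$ to $0$ with steps counted by $\tilde f\bar f$. If neither last piece is empty, one gets $X-1$. If exactly one is empty, the piece facing it has no blue foot, and one gets $(f_0+\tilde f_0)X$. If both are empty, one gets $1+f_0\tilde f_0X$. The total is $A\tilde AX$, and Lemma \ref{wiener} gives $X$.
\end{proof}

\subsection{Cyclic and affine Tamari lattices}

Let $n \geq 2$. The cyclic and affine Tamari lattices of Barkley and Defant \cite{barkley} can be defined as the lattices of torsion classes of the oriented $n$-cycle, modulo the paths of length $n$ and $n-1$ respectively. Their cardinalities are the Catalan numbers of types $B_n$ and $D_n$. Let $\nc_n$ and $\nc'_n$ be their numbers of intervals. In contrast with Theorem \ref{thN}, the generating series are algebraic.

\begin{proposition}
  One has
  \begin{equation*}
    \nc_n=n\,[t^n]\log\frac{A-1}{t}
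    \qquad\text{and}\qquad
    \nc'_n=\nc_n+2n\,[t^n]\frac1A.
  \end{equation*}
\end{proposition}
\begin{proof}
  In the cyclic case, the indecomposables are the arcs on $\ZZ$ of length at most $n$, up to translation by $n$. A longer arc would have an arrow to one of its translates. So Lemma \ref{semibricks} identifies the intervals with the $n$-periodic diagrams on $\ZZ$.

  Cut $\ZZ$ into segments, each being either the support of a maximal red arc or one vertex that no red arc covers. Decorate each segment with its red arcs. Add an opening parenthesis at the first vertex of every blue arc and a closing one at its last vertex, in this order when both fall on the same vertex. The blue arcs are recovered by matching the parentheses.

  There is no arrow from red to blue exactly when every closing parenthesis inside a red arc is matched inside this arc, and not at its first vertex. This is a condition on each segment separately.

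  Let $K$ count the valid segments, with $t$ for the number of vertices and $x$ for the excess of opening parentheses. A finite sequence of segments is a diagram exactly when the excesses form a nonnegative walk ending at $0$. Lemma \ref{wiener} therefore gives
  \begin{equation*}
    \log\frac{A-1}{t}=-\big(\log(1-K)\big)_0.
  \end{equation*}
  A periodic sequence is a diagram exactly when the excess over one period is zero. Starting from the segment that contains the vertex $0$, one finds that these sequences are counted by the constant term of $t\,\partial_tK/(1-K)$. This proves the first formula.

  In the affine case, one must remove the diagrams that contain an arc of length $n$. Such arcs cannot occur in both colours, and the two colours play dual roles. A red arc of length $n$ has $n$ possible positions. If it is $[0,n)$, the other arcs form, up to translation, a diagram on $1,\dots,n$ with no red arc $[a,n)$. By the proof of Proposition \ref{typeA}, these diagrams are counted by $I(1)=1-1/A$.
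\end{proof}

For $n=2,3,4$, one gets $\nc_n=17,114,829$ and $\nc'_n=9,66,501$.

\subsection{Other orientations}

Lemma \ref{semibricks} holds for every orientation, but Proposition \ref{free} uses the fact that the arms are linearly oriented. The enumeration of intervals in the remaining Cambrian lattices, in particular the bipartite ones, is not settled here.

\section{About walks and differential equations}

The first lemma is the Wiener--Hopf factorisation, which goes back to Spitzer \cite{spitzer} and, in this formal version, to Gessel \cite{gessel}.

\begin{lemma}
  \label{wiener}
  Let $K \in \QQ[x,x^{-1}][[t]]$ vanish at $t=0$, and let $\Lambda=-\log(1-K)$. Let $W$ count the nonnegative walks from $0$ by their final height, where a step of size $j$ has weight $K_j$. Then
  \begin{equation*}
    W=\exp\Big(\sum_{j \geq 0}\Lambda_jx^j\Big), \qquad
    W(1-K)=\exp\Big(-\sum_{j<0}\Lambda_jx^j\Big).
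  \end{equation*}
  The same holds with several variables in place of $t$.
\end{lemma}
\begin{proof}
  Removing the last step shows that $W=1+\sum_{j \geq 0}(WK)_jx^j$, and this equation has a unique solution. The product of the first exponential by $1-K$ is the second one, whose part of nonnegative degree in $x$ is $1$. So the first exponential is this solution.
\end{proof}

The second lemma is a variant of a result of Singer \cite{singer}. It rests on the theorem of Harris and Sibuya \cite{harris}: if $g$ and $1/g$ are both D-finite, then $g'/g$ is algebraic.

\begin{lemma}
  \label{picard}
  Let $g \neq 0$, $P$ and $Q \neq 0$ be germs of meromorphic functions such that $g^2+Pg+Q=0$. If $P$, $Q$ and $w=g'/g$ are D-finite, then $w$ is algebraic.
\end{lemma}
\begin{proof}
  Choose one linear differential equation over $\CC(t)$ satisfied by $P$, $Q$ and $w$. Let $\mathcal O$ be its Picard--Vessiot ring, realised in the germs at a nearby ordinary point, and let $\mathcal K$ be its fraction field. We use three standard properties \cite[Chap.~1]{vdps}. The elements of $\mathcal O$ are D-finite. The ring $\mathcal O$ has no proper nonzero differential ideal. It is the coordinate ring of a torsor under a linear algebraic group, hence is smooth and integrally closed.

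  If $g \in \mathcal K$, then $g \in \mathcal O$ by the last property. Otherwise, differentiating the relation gives
  \begin{equation*}
    (P'-wP)\,g+(Q'-2wQ)=0.
  \end{equation*}
  So $Q'=2wQ$, and $g^2$ is a constant multiple of $Q$.

  In both cases $g^2 \in \mathcal O$. The ideal generated by $g^2$ is differential, because $w \in \mathcal O$. Hence $1/g^2 \in \mathcal O$, and the theorem of Harris and Sibuya shows that $2w$ is algebraic.
\end{proof}

\begin{thebibliography}{BMFPR11}

\bibitem[AP23]{albertin}
D.~Albertin and V.~Pilaud.
\newblock The canonical complex of the weak order.
\newblock {\em Order}, 40:349--370, 2023.

\bibitem[Asa20]{asai}
S.~Asai.
\newblock Semibricks.
\newblock {\em Int. Math. Res. Not.}, (16):4993--5054, 2020.

\bibitem[BB09]{berbon}
O.~Bernardi and N.~Bonichon.
\newblock Intervals in {C}atalan lattices and realizers of triangulations.
\newblock {\em J. Combin. Theory Ser. A}, 116(1):55--75, 2009.

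\bibitem[BCP23]{bcp}
A.~Bostan, F.~Chyzak, and V.~Pilaud.
\newblock Refined product formulas for {T}amari intervals.
\newblock arXiv:2303.10986, 2023.

\bibitem[BD25]{barkley}
G.~Barkley and C.~Defant.
\newblock The affine {T}amari lattice.
\newblock arXiv:2502.07198, 2025.

\bibitem[BF26]{bianefang}
P.~Biane and W.~Fang.
\newblock Decomposition of greedy {T}amari intervals and bipartite planar maps.
\newblock arXiv:2607.01206, 2026.

\bibitem[BLM26]{blm}
A.~Burcroff, K.~Lee, and L.~Mou.
\newblock Bijecting $m$-{T}amari intervals, trees, and tight gradings.
\newblock arXiv:2611.10154, 2026.

\bibitem[BMC23]{bmc}
M.~Bousquet-M\'elou and F.~Chapoton.
\newblock Intervals in the greedy {T}amari posets.
\newblock arXiv:2303.18077, 2023.

\bibitem[BMFPR11]{bmfpr}
M.~Bousquet-M\'elou, \'E.~Fusy, and L.-F. Pr\'eville-Ratelle.
\newblock The number of intervals in the $m$-{T}amari lattices.
\newblock {\em Electron. J. Combin.}, 18(2):Paper 31, 2011.

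\bibitem[Cha07]{chap_slc}
F.~Chapoton.
\newblock Sur le nombre d'intervalles dans les treillis de {T}amari.
\newblock {\em S\'em. Lothar. Combin.}, 55:Art. B55f, 2005/07.

\bibitem[Cha18]{dexter}
F.~Chapoton.
\newblock Some properties of a new partial order on {D}yck paths.
\newblock arXiv:1809.10981, 2018.

\bibitem[FPR17]{fangpr}
W.~Fang and L.-F. Pr\'eville-Ratelle.
\newblock The enumeration of generalized {T}amari intervals.
\newblock {\em European J. Combin.}, 61:69--84, 2017.

\bibitem[FS09]{flajolet}
P.~Flajolet and R.~Sedgewick.
\newblock {\em Analytic combinatorics}.
\newblock Cambridge University Press, 2009.

\bibitem[Ges80]{gessel}
I.~M. Gessel.
\newblock A factorization for formal {L}aurent series and lattice path enumeration.
\newblock {\em J. Combin. Theory Ser. A}, 28(3):321--337, 1980.

\bibitem[GP20]{gaypilaud}
J.~Gay and V.~Pilaud.
\newblock The weak order on {W}eyl posets.
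\newblock {\em Canad. J. Math.}, 72(4):867--899, 2020.

\bibitem[HS85]{harris}
W.~A. Harris, Jr. and Y.~Sibuya.
\newblock The reciprocals of solutions of linear ordinary differential equations.
\newblock {\em Adv. Math.}, 58(2):119--132, 1985.

\bibitem[IT09]{ingallsthomas}
C.~Ingalls and H.~Thomas.
\newblock Noncrossing partitions and representations of quivers.
\newblock {\em Compos. Math.}, 145(6):1533--1562, 2009.

\bibitem[Kle26]{kleinau}
M.~Kleinau.
\newblock Cambrian lattices are fractionally {C}alabi--{Y}au via 2-cluster combinatorics.
\newblock arXiv:2603.23354, 2026.

\bibitem[Lip88]{lipshitz}
L.~Lipshitz.
\newblock The diagonal of a {D}-finite power series is {D}-finite.
\newblock {\em J. Algebra}, 113(2):373--378, 1988.

\bibitem[Rea06]{reading}
N.~Reading.
\newblock Cambrian lattices.
\newblock {\em Adv. Math.}, 205(2):313--353, 2006.

\bibitem[Sin86]{singer}
M.~F. Singer.
\newblock Algebraic relations among solutions of linear differential equations.
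\newblock {\em Trans. Amer. Math. Soc.}, 295(2):753--763, 1986.

\bibitem[Spi56]{spitzer}
F.~Spitzer.
\newblock A combinatorial lemma and its application to probability theory.
\newblock {\em Trans. Amer. Math. Soc.}, 82:323--339, 1956.

\bibitem[Tho06]{thomas}
H.~Thomas.
\newblock Tamari lattices and noncrossing partitions in type {$B$}.
\newblock {\em Discrete Math.}, 306(21):2711--2723, 2006.

\bibitem[vdPS03]{vdps}
M.~van~der Put and M.~F. Singer.
\newblock {\em Galois theory of linear differential equations}.
\newblock Springer, Berlin, 2003.

\end{thebibliography}

\end{document}
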